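\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{define}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\nod}[1]{\llbracket #1\rrbracket}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}
\title{A Converse to the Nodal Domain Theorems of Courant and Pleijel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which finite sequences occur as the nodal counts of the first eigenfunctions of a planar domain. Courant's theorem and orthogonality force $\nu_1=1$ and $2\le\nu_k\le k$ for $k\ge2$. We show that there is no other restriction, under either Neumann or Dirichlet conditions, and that the same is true for metrics on any closed manifold of dimension at least three. In the Neumann case the corresponding eigenvalues can be prescribed as well, and every later eigenfunction can be given positive nodal deficiency. It follows that the sets of Courant sharp indices of smooth planar Neumann domains are exactly the finite sets containing $1$ and $2$.
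\end{abstract}

\maketitle

\section{Introduction}

We study the inverse problem for the nodal counts of Laplace eigenfunctions. Let $\Omega\subset\R^2$ be a bounded, connected, smooth domain, and let $\lambda_1<\lambda_2\le\cdots$ be the eigenvalues of
\begin{equation}\label{eq:PDE}
(\Delta+\lambda)u=0\ \text{ in }\Omega,\qquad \partial_n u=0\ \text{ on }\partial\Omega .
\end{equation}
The \emph{nodal domains} of $u$ are the components of $\{u\neq0\}$, and $\nod{u}$ denotes their number. The \emph{index} of an eigenvalue $\lambda$ is the least $k$ with $\lambda_k=\lambda$. By Courant's theorem \cite{CH}, $\nod{u}$ is at most the index. The difference is the \emph{nodal deficiency} of $u$, and an index is \emph{Courant sharp} if it carries an eigenfunction with deficiency zero. The indices $1$ and $2$ are always Courant sharp. Only finitely many indices are, by a theorem of Pleijel \cite{P} that L\'ena \cite{Le} extended to \eqref{eq:PDE}.

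Nodal counts have been proposed as data from which to recover geometry \cite{GSS,Ba}. This makes it natural to ask whether the restrictions above are the only ones. Which sequences $\nod{u_1},\dots,\nod{u_N}$ occur, and which sets of Courant sharp indices? For eigenvalues, the analogous question was studied by Colin de Verdi\`ere \cite{CdV}, who prescribed any finite simple Neumann spectrum in the plane and any finite spectrum on a closed manifold of dimension at least three. For nodal counts, the results known to us concern particular patterns.

Courant sharp sets have been computed for special domains, such as $\{1,2,4,5,9\}$ for the Neumann square \cite{HP}. Metrics on closed surfaces that are Courant sharp up to any finite level are constructed in \cite{MMS}. In the other direction, Stern (see \cite{BH}), Lewy \cite{Lw}, and Jung and Zelditch \cite{JZ} found infinitely many eigenfunctions with two nodal domains. Their examples rely on symmetry and multiplicity, and they concern only some of the eigenfunctions. Enciso and Peralta-Salas \cite{EP} prescribed the nodal set of the first nonconstant eigenfunction.

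Our starting point is the work of Beck and Lyons \cite{BL} on a symmetric dumbbell; see also \cite{BCM26}. They compute nodal deficiencies for a thin neck from a limit problem on the two ends and on the neck. To do so they control the sign of the eigenfunction on well-chosen cross-sections and exclude small nodal domains. We use this method in reverse, first designing a limit problem with the desired nodal counts and then realizing it with rooms and necks. The limit problem must have many cycles, since a nowhere vanishing $k$th eigenvector on a graph with $\beta$ independent cycles has at least $k-\beta$ nodal domains \cite{Be}. The main new ingredient is a planar graph on which the count of each eigenvector is set by its own parameter.

\subsection{Admissible sequences and statement of main results.}

\begin{define}[Admissible Sequence]
A sequence of integers $\nu_1,\dots,\nu_N$ is admissible if $\nu_1=1$ and $2\le\nu_k\le k$ for $2\le k\le N$.
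\end{define}

Nodal counts are always admissible. Throughout the paper we fix an admissible sequence and real numbers $0=\mu_1<\mu_2<\dots<\mu_N$. We assume $N\ge3$, which loses nothing because a shorter sequence can be extended by $2$'s.

\begin{theorem}\label{thm:N}
There is a bounded, connected, smooth domain $\Omega\subset\R^2$ with $N-1$ holes whose Neumann eigenpairs $(\lambda_k,u_k)$ have the following properties.
\begin{enumerate}
\item[(i)] For $k\le N$, the eigenvalue $\lambda_k$ is simple and equal to $\mu_k$.
\item[(ii)] For $k\le N$, we have $\nod{u_k}=\nu_k$.
\item[(iii)] No index larger than $N$ is Courant sharp.
\end{enumerate}
\end{theorem}

Part (iii) concerns the whole remaining spectrum. Given a finite set $S$ containing $1$ and $2$, take $N\ge\max S$, with $\nu_k=k$ for $k\in S$ and $\nu_k=2$ otherwise. Together with \cite{Le}, this gives a converse to Pleijel's theorem.

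\begin{cor}\label{cor:sharp}
A set of positive integers is the set of Courant sharp Neumann indices of some bounded, connected, smooth planar domain if and only if it is finite and contains $1$ and $2$.
\end{cor}

The same limit problem gives the counts in other settings.

\begin{theorem}\label{thm:M}
Let $M$ be a closed connected manifold of dimension $d\ge3$. There is a smooth metric on $M$ whose first $N$ Laplace eigenvalues are simple and equal to $\mu_1,\dots,\mu_N$, with $\nod{u_k}=\nu_k$ for $k\le N$. If $d=2$, the same holds for an operator $-\Delta_g+V$ with $g$ and $V$ smooth.
\end{theorem}

\begin{theorem}\label{thm:D}
There is a bounded, connected, smooth planar domain whose first $N$ Dirichlet eigenvalues are simple, with $\nod{u_k}=\nu_k$ for $k\le N$.
\end{theorem}

\subsubsection{Small nodal counts and spectral partitions.}
Hoffmann-Ostenhof \cite{HO} asked whether the nodal counts of a domain are always unbounded. Taking $\nu_2=\dots=\nu_N=2$ shows that this cannot hold uniformly over planar domains: no lower bound for $\max_{k\le N}\nod{u_k}$ that depends on $N$ alone exceeds $2$.

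By \cite{HHT}, a Dirichlet domain has a nodal minimal $k$-partition exactly when $k$ is Courant sharp. Theorem \ref{thm:D} therefore shows that, among the integers $k\le N$, this can happen for an arbitrary set containing $1$ and $2$.

\begin{rem}
We prescribe finitely many counts, and do not address Hoffmann-Ostenhof's question for a fixed domain. We prove the analogue of Theorem \ref{thm:N}(iii) only for Neumann domains. We do not decide which sequences occur for simply connected domains, or for metrics on a given closed surface when $V=0$.
\end{rem}

\subsection{Outline.}
Section \ref{sec:graph} constructs the limit problem. In Section \ref{sec:est} we define the domains and prescribe their eigenvalues, using the graph approximation and fixed point argument of \cite{CdV}. Section \ref{sec:nodal} counts the nodal domains of the low eigenfunctions. Section \ref{sec:high} treats the rest of the spectrum and completes the proof of Theorem \ref{thm:N}. Theorems \ref{thm:M} and \ref{thm:D} are proved in Sections \ref{sec:man} and \ref{sec:dir}.

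\section{A Discrete Limit Problem}\label{sec:graph}

In this section, we solve the problem on a weighted graph. Let $G$ consist of the path $0,1,\dots,N$ together with vertices $w_2,\dots,w_N$, where $w_j$ is adjacent to $0$ and to $j$. This graph is planar and has $N-1$ independent cycles. Given masses $m_v>0$ and conductances $c_e>0$, its eigenvalues and eigenvectors are those of the Rayleigh quotient
\[
\sum_{e=vv'}c_e\big(h(v)-h(v')\big)^2\Big/\sum_v m_vh(v)^2 .
\]
The nodal domains of a nowhere vanishing $h$ are the components that remain after deleting the edges on which $h$ changes sign.

For small $t=(t_2,\dots,t_N)$, let $m_v(t)$ be the masses obtained by multiplying each $m_{w_j}$ by $1+t_j$. Denote the resulting eigenvalues by $\mu_k(t)$ and normalized eigenvectors by $h_k$. Finally, set
\[
p_k=k+2-\nu_k\in\{2,\dots,k\}\qquad(2\le k\le N).
\]

\begin{prop}\label{prop:graph}
Let $a>0$. There are weights on $G$, a closed ball $B$ about $0\in\R^{N-1}$, and $\delta_0>0$ with the following properties. For $t\in B$ we have $m_1(t)=1$ and $m_v(t)\le a$ for $v\ne1$, all $2N$ eigenvalues are simple, and no $h_k$ vanishes at a vertex. Moreover:
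\begin{enumerate}
\item[(i)] For $2\le k\le N$, $h_k$ has $\nu_k$ nodal domains. Up to an overall sign, $h_k(1)<0<h_k(0)$, and $h_k(w_j)<0<h_k(j)$ for $p_k\le j<k$.
\item[(ii)] For $k>N$, $h_k$ has fewer than $k$ nodal domains.
\item[(iii)] Every continuous map $B\to\R^{N-1}$ that is uniformly within $\delta_0$ of $\Phi(t)=(\mu_2(t),\dots,\mu_N(t))$ takes the value $(\mu_2,\dots,\mu_N)$.
\end{enumerate}
\end{prop}

The vertex $w_k$ will resonate at the $k$th eigenvalue. In that mode, a vertex $w_j$ with $j<k$ is out of phase with its neighbors, and it forms a nodal domain by itself precisely when those neighbors have the same sign. The relative strength of the two edges at $w_k$ moves a sign change along the path, and this sets the number of such vertices.

Let $J$ be the tridiagonal matrix on $\{0,\dots,N\}$ with off-diagonal entries $-1$ and diagonal entries
\[
d_0=(N+1)L,\qquad d_1=0,\qquad d_i=iL\quad(2\le i\le N),
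\]
where $L>4$ is large. By Gershgorin's theorem, each principal submatrix of $J$ has exactly one eigenvalue within distance $2$ of each of its diagonal entries. As $L\to\infty$, the lowest eigenvalue $E_1<0$ of $J$ tends to $0$, and its eigenvector tends to the coordinate vector $e_1$. Put $E_k=E_1+\mu_k$, and take $L$ so large that $0<E_k<L$ for $2\le k\le N$. Then $E_k$ is not an eigenvalue of any principal submatrix, and $d_i-E_k>2$ for $i\ne1$.

No eigenvector of $J$ vanishes at a vertex. At an end of the path this follows from the recurrence. A zero at an interior vertex $i$ would give a common eigenvalue of the submatrices on $\{0,\dots,i-1\}$ and $\{i+1,\dots,N\}$, which is impossible.

\begin{lemma}\label{lem:path}
For $2\le k\le N$, there are a vector $z_k$ and numbers $x_k,y_k>0$ such that
\[
(J-E_k)z_k=x_ke_0+y_ke_k,
\]
with $z_k(i)<0$ for $1\le i<p_k$ and $z_k(i)>0$ for all other $i$. They can be chosen so that
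\begin{equation}\label{eq:generic}
x_jf(0)+y_jf(j)\neq0\qquad(2\le j\le N)
\end{equation}
whenever $f$ is an eigenvector of $J$, or $f=z_k$ with $k\neq j$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:path}]
Write $p=p_k$, and set $z(p-1)=-1$ and $z(p)=\tau$, where $0<\tau<E_k$. Extend $z$ to $\{0,\dots,k\}$ by imposing $(Jz)(i)=E_kz(i)$ for $1\le i\le k-1$. For $i\ge2$ this reads $z(i-1)+z(i+1)=(d_i-E_k)z(i)$. Hence $z$ is increasing on $\{1,\dots,k\}$, and it changes sign between $p-1$ and $p$. The equation at $1$ gives $z(0)=-E_kz(1)-z(2)$. This is positive, since it equals $E_k-\tau$ when $p=2$ and has two positive terms when $p>2$.

On $\{k,\dots,N\}$, let $z$ be the solution of the equations at $k+1,\dots,N$ that has the given value at $k$. Solving backwards from $z(N+1)=0$ shows that it is positive and decreasing. Thus $(J-E_k)z$ is supported on $\{0,k\}$, where it takes the values
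\[
x_k=(d_0-E_k)z(0)-z(1)>0,\qquad y_k=(d_k-E_k)z(k)-z(k-1)-z(k+1)>0.
\]

It remains to arrange \eqref{eq:generic}. It is automatic for $f=z_k$ and $j>k$. We choose the numbers $\tau$ for $k=2,3,\dots$ in turn. The construction is linear in the data $(z(p-1),z(p))$, and a nonzero linear functional of the data vanishes for at most one $\tau$. It therefore suffices to check that two kinds of functional are nonzero.

First, the map from the data to $(x_k,y_k)$ is an isomorphism, because $J-E_k$ is invertible. So $x_kf(0)+y_kf(k)$ is a nonzero functional for each eigenvector $f$. Second, for $2\le j<k$, the functional $x_jz(0)+y_jz(j)$ does not vanish on the solution with $z(0)=0$ and $z(1)=1$. Otherwise $z(j)=0$, and $E_k$ would be an eigenvalue of the submatrix on $\{1,\dots,j-1\}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:graph}]
Extend $J$ to a symmetric matrix $H$ on $G$ by
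\[
H_{w_jw_j}=E_j+s_j,\qquad H_{0w_j}=-\delta x_j,\qquad H_{jw_j}=-\delta y_j,
\]
with all other new entries zero. At $\delta=0$ and $s=0$ the spectrum is simple. It consists of $E_1<\dots<E_N$, followed by the other $N$ eigenvalues of $J$. The implicit function theorem gives $s=s(\delta)\to0$ such that the $k$th eigenvalue exceeds the first by exactly $\mu_k$ for every $k\le N$. Let $f_k$ be the $k$th eigenvector.

For $2\le k\le N$, normalize $f_k(w_k)=1$. Then $f_k(w_j)\to0$ for $j\ne k$, and the eigenvalue equation gives, as $\delta\to0$,
\[
f_k(i)=\delta\big(z_k(i)+o(1)\big),\qquad
f_k(w_j)=\delta^2\Big(\frac{x_jz_k(0)+y_jz_k(j)}{E_j-E_k}+o(1)\Big)\quad(j\ne k).
\]
By Lemma \ref{lem:path}, $f_k$ vanishes nowhere for small $\delta>0$. The vertices $0,w_k,p_k,\dots,N$ and the $w_j$ with $j>k$ are positive and connected. The vertices $1,\dots,p_k-1$ are negative and connected. If $j<p_k$, then $w_j$ has a neighbor in each of these two sets, so it joins one of them. If $p_k\le j<k$, then $w_j$ is negative and both its neighbors are positive. The number of nodal domains is therefore $2+k-p_k=\nu_k$.

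For $k>N$, write $k=N-1+i$. On the path, $f_k$ converges to the $i$th eigenvector $f$ of $J$, with eigenvalue $E$, where $i\ge2$. Also
\[
f_k(w_j)=\delta\Big(\frac{x_jf(0)+y_jf(j)}{E_j-E}+o(1)\Big)\ne0 .
\]
By Sturm's theorem, $f$ has $i$ nodal domains on the path. We claim that $f(0)f(j)<0$ for some $j\ge2$. If $i=N+1$, then $f$ alternates in sign and we take $j=3$. Otherwise $E<d_0$, so $f(1)=(d_0-E)f(0)$ has the sign of $f(0)$, and $f$ must change sign later on the path. For this $j$, the vertex $w_j$ is not a nodal domain by itself. Hence $f_k$ has at most $i+N-2=k-1$ nodal domains.

By the Perron--Frobenius theorem we may take $f_1>0$ with $f_1(1)=1$. Its other entries are as small as we like when $L$ is large and $\delta$ is small. Set
\[
m_v=f_1(v)^2,\qquad c_{vv'}=-H_{vv'}f_1(v)f_1(v').
\]
The weighted graph has eigenvectors $f_k/f_1$, and its eigenvalues are those of $H$ minus the lowest one. So $\mu_k(0)=\mu_k$ for $k\le N$, and (i) and (ii) hold for all small $t$.

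Finally, $\partial_{t_j}\mu_k(0)=-\mu_kf_k(w_j)^2/|f_k|^2$. As $\delta\to0$ this matrix tends to an invertible diagonal matrix. Fix $\delta$ small, and choose $B$ so small that $\Phi$ is a homeomorphism of $B$ onto a neighborhood of $\Phi(0)$. Let this neighborhood contain the closed ball of radius $\delta_0$ about $\Phi(0)$. If $\Psi$ is within $\delta_0$ of $\Phi$, then $y\mapsto\Phi(0)+y-\Psi(\Phi^{-1}(y))$ maps that ball to itself. Brouwer's theorem gives (iii).
\end{proof}

\section{Eigenvalue and Eigenfunction Estimates}\label{sec:est}

In this section, we thicken $G$ to a planar domain with one large room and $2N-1$ small rooms. The construction depends on a length $r>0$ and on the number $a$ in Proposition \ref{prop:graph}, with $a\ll r^2\ll1$. These are fixed in Section \ref{sec:high}, before $\eps$ is sent to zero.

Let $R_1$ be a fixed smooth convex domain of area $1$ in the lower half-plane, whose boundary contains a segment of the horizontal axis centered at the origin. Place the vertex $0$ at $(0,r)$ and the vertex $j\ge2$ at $(r,(j-1)r)$, and place $w_j$ halfway between them. Draw the edges $01$ and $12$ as vertical segments down to $R_1$, and draw all other edges straight. For each $v\ne1$, fix a smooth convex domain $K_v$ of area $1$ containing the origin. We require that each ray from the origin in the direction of an edge at $v$ meet $\partial K_v$ orthogonally, in the interior of a straight side.

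\begin{define}[The Domain $\Omega_\eps(t)$]
For $t\in B$, the small rooms are $R_v=v+m_v(t)^{1/2}K_v$, $v\ne1$. Let $\ell_e$ be the length of the part of the edge $e$ outside the rooms. The neck $T_e$ is the rectangle of length $\ell_e$ and width $\eps c_e\ell_e$ centered on that part, and its two ends are called mouths. The domain $\Omega_\eps(t)$ is the interior of the union of the closed rooms and necks, with each reentrant corner rounded by a copy, scaled by $\eps^2$, of one fixed concave fillet that makes the boundary smooth.
\end{define}

For small $\eps$, this domain has $N-1$ holes. We use two elementary bounds. If $I$ is a mouth on the room $R$, then the trace embedding $H^1(R)\subset L^4(\partial R)$ and H\"older's inequality give the first of
\begin{equation}\label{eq:trace}
\int_I v^2\le C\eps^{1/2}\norm{v}_{H^1(R)}^2,\qquad
\int_{\text{fillets}}v^2\le C\eps^2\norm{v}^2_{H^1(\Omega_\eps(t))}.
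\end{equation}
The second follows from the one-dimensional Sobolev inequality on segments that run parallel to the neck, from the fillet into the room.

Below, $\eps\to0$ along a sequence and $t_\eps\to t$ in $B$. We identify rooms for different parameters by dilation. We identify each edge with $[0,1]$, and we rescale each neck to the square $[0,1]^2$, with longitudinal coordinate $s$ and transverse coordinate $s'$.

\begin{lemma}\label{lem:compact}
Suppose that $v_\eps\in H^1(\Omega_\eps(t_\eps))$ has $L^2$ norm $1$ and $\int|\nabla v_\eps|^2\le C\eps$. There is a continuous function $g$ on the metric graph $G$, of class $H^1$ on each edge, such that along a subsequence the following hold. On each room, $v_\eps$ converges in $L^2$ to the value of $g$ at the corresponding vertex. On each rescaled neck, $v_\eps\to g(s)$ and $\partial_{s'}v_\eps\to0$ in $L^2$. The $L^2$ mass of $v_\eps$ outside the rooms tends to zero, and
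\[
\sum_vm_v(t)g(v)^2=1,\qquad \sum_ec_e\int_0^1|g'|^2\,ds\le\liminf\eps^{-1}\int|\nabla v_\eps|^2 .
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:compact}]
By the Poincar\'e inequality, $v_\eps$ is within $O(\eps^{1/2})$ of its mean in $H^1$ of each room. Applying \eqref{eq:trace} to the difference, we see that its mean square over each mouth is $O(\eps^{1/2})$. On a neck,
\[
\int_{T_e}|\nabla v_\eps|^2=\int_{[0,1]^2}\Big(\eps c_e|\partial_sv_\eps|^2+\frac{1}{\eps c_e}|\partial_{s'}v_\eps|^2\Big).
\]
So $v_\eps$ is bounded in $H^1([0,1]^2)$, and $\partial_{s'}v_\eps\to0$. A weak limit depends only on $s$, and its end values are the limits in the adjacent rooms. The necks carry mass $O(\eps)$, and the fillets are negligible by \eqref{eq:trace}. The energy bound is weak lower semicontinuity.
\end{proof}

\begin{prop}\label{prop:conv}
For $k\le2N$, we have $\eps^{-1}\lambda_k(\Omega_\eps(t_\eps))\to\mu_k(t)$. Along a subsequence, normalized $k$th eigenfunctions converge in the sense of Lemma \ref{lem:compact} to $\pm h_k$, extended affinely to the edges.
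\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:conv}]
Use test functions that are constant on the rooms and affine in $s$ on the necks and their fillets. The min-max principle gives $\limsup\eps^{-1}\lambda_i\le\mu_i(t)$ for $i\le2N$. Thus Lemma \ref{lem:compact} applies to orthonormal eigenfunctions $u_1,\dots,u_k$. Their limits $g_1,\dots,g_k$ are orthonormal with respect to the masses, and
\[
\sum_{e=vv'}c_e\big(g_i(v)-g_i(v')\big)^2\le\sum_ec_e\int_0^1|g_i'|^2\,ds\le\liminf\eps^{-1}\lambda_i\le\mu_i(t).
\]
Since the $\mu_i(t)$ are simple, induction on $i$ shows that $g_i=\pm h_i$ at the vertices and that equality holds throughout. In particular, $g_i$ is affine on each edge.
\end{proof}

Because $B$ is compact, the convergence of the eigenvalues is uniform in $t$. For fixed $\eps$, the eigenvalues are continuous in $t$, since the domains vary by diffeomorphisms. By Proposition \ref{prop:graph}(iii), for small $\eps$ there is $t_\eps\in B$ such that $\Omega_\eps:=\Omega_\eps(t_\eps)$ satisfies
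\begin{equation}\label{eq:exact}
\lambda_k(\Omega_\eps)=\eps\mu_k\quad(k\le N),\qquad\lambda_N(\Omega_\eps)<\lambda_{N+1}(\Omega_\eps).
\end{equation}

\section{Nodal Domains of the Perturbed Eigenfunctions}\label{sec:nodal}

In this section, we show that the low eigenfunctions of $\Omega_\eps$ inherit their nodal counts from $G$. It suffices to prove each statement along a subsequence of an arbitrary sequence $\eps\to0$. So we assume that $t_\eps\to t$, and that a normalized $k$th eigenfunction $u$ converges to the affine extension $F$ of $h_k$.

If $D$ is a nodal domain of an eigenfunction $u$ with eigenvalue $\lambda$, then $u1_D\in H^1$. Testing the equation with this function gives
\begin{equation}\label{eq:green}
\int|\nabla v_D|^2=\lambda,\qquad\text{where } v_D=\frac{u1_D}{\norm{u1_D}_{L^2}} .
\end{equation}

\begin{lemma}\label{lem:upper}
For $k\le2N$ and small $\eps$, the function $u$ has at most as many nodal domains as $h_k$.
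\end{lemma}

Since $v_D$ is normalized, the proof excludes nodal domains of small amplitude as well as those of small area.

\begin{proof}[Proof of Lemma \ref{lem:upper}]
Suppose that $D_1,\dots,D_n$ are distinct nodal domains, with $n$ fixed. By \eqref{eq:green} and Lemma \ref{lem:compact}, we may assume that $v_{D_i}\to g_i$ and $\norm{u1_{D_i}}_{L^2}\to\alpha_i$. The pointwise identities $uv_{D_i}=\norm{u1_{D_i}}_{L^2}v_{D_i}^2$ and $v_{D_i}v_{D_j}=0$ pass to the limit:
\begin{equation}\label{eq:alg}
Fg_i=\alpha_ig_i^2,\qquad g_ig_j=0\quad(i\ne j).
\end{equation}
Each $g_i$ is nonzero at some vertex, and $F\neq0$ there, so $\alpha_i>0$. Wherever $F\ne0$, the continuous function $\alpha_ig_i/F$ takes only the values $0$ and $1$. It is therefore constant along each edge on which $h_k$ keeps its sign. Hence $g_i$ is nonzero on an entire nodal domain of $h_k$. By \eqref{eq:alg}, these nodal domains are different for different $i$.
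\end{proof}

The opposite inequality comes from cross-sections of constant sign, as in \cite{BL}.

\begin{lemma}\label{lem:lower}
For $2\le k\le N$ and small $\eps$, we have $\nod{u}\ge\nu_k$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:lower}]
Choose signs as in Proposition \ref{prop:graph}(i), and let $p_k\le j<k$. Each of the two edges at $w_j$ contains a closed interior interval on which $F>0$. On the corresponding neck,
\[
\int_0^1\norm{u(s,\cdot)-F(s)}_{H^1(0,1)}^2\,ds\to0 .
\]
By the Sobolev inequality, $u$ is positive on a whole cross-section over that interval. The two cross-sections cut off a region $U_j$ containing $R_{w_j}$. Since $u$ is negative somewhere in that room, $U_j$ contains a negative nodal domain.

The $k-p_k=\nu_k-2$ regions $U_j$ are disjoint from each other and from $R_1$. There is a further negative nodal domain meeting $R_1$, and there is a positive nodal domain.
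\end{proof}

\section{Eigenvalues of Higher Index}\label{sec:high}

It remains to treat indices larger than $2N$. We first give a form of Pleijel's argument whose threshold does not depend on the small rooms and necks. The division into bulk and boundary nodal domains follows \cite{Le}, and bounds that are uniform in the neck widths were first obtained in \cite{BCM}.

\begin{lemma}\label{lem:pleijel}
There are $\lambda_*,\rho_0>0$, depending only on $N$ and on the fixed shapes of $R_1$, the $K_v$, and the fillet, with the following property. If all necks and small rooms have diameter at most $\rho_0$ and $\eps$ is small, then every eigenfunction of $\Omega_\eps$ with eigenvalue $\lambda\ge\lambda_*$ has positive nodal deficiency.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:pleijel}]
Let $Y_0$ be the set of points of $R_1$ within a small distance $\varrho$ of $\partial R_1$. Cover the complement of $R_1\setminus Y_0$ in $\Omega_\eps$ by $P$ pieces, where $P$ depends only on $N$. The pieces are $Y_0$, the small rooms, the necks, and the intersections of $\Omega_\eps$ with squares of side comparable to $\eps^2$ that contain the fillets.

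Write $n(Y,\Lambda)$ for the number of Neumann eigenvalues of $Y$ that are at most $\Lambda$. Each piece $Y\neq Y_0$ is a rectangle or is similar to one of finitely many fixed Lipschitz domains. Hence $n(Y,\Lambda)\le C(1+\rho_0^2\Lambda)$, with $C$ depending only on the fixed shapes.

Consider first the nodal domains $D$ for which $v_D$ has mass at least $1/10$ outside $R_1\setminus Y_0$. On some piece $Y$, the function $v_D$ has mass at least $1/(10P)$, and so its Rayleigh quotient on $Y$ is at most $10P\lambda$. These functions have disjoint supports. By the min-max principle, their number is at most $\sum_Yn(Y,10P\lambda)$. Fix $\varrho$ and $\rho_0$ small and apply Weyl's law to $Y_0$. The sum is then at most $0.1\,\lambda/4\pi$ for all $\lambda$ above a threshold that has the stated dependence.

Let $\chi\in C_c^\infty(R_1)$ be a fixed cutoff equal to $1$ on $R_1\setminus Y_0$. For any other nodal domain $D$, the function $\chi v_D\in H_0^1(D\cap R_1)$ has Rayleigh quotient at most $(\sqrt\lambda+C)^2/0.9$. By the Faber--Krahn inequality and $|R_1|=1$, there are at most
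\[
\frac{(\sqrt\lambda+C)^2}{0.9\,\pi j_{0,1}^2}\le0.78\,\frac{\lambda}{4\pi}
\]
such domains for large $\lambda$, where $j_{0,1}^2=5.78\ldots$ is the first Dirichlet eigenvalue of the unit disc.

On the other hand, the index of $\lambda$ exceeds the number of Dirichlet eigenvalues of $R_1$ below $\lambda$. This number is $(1+o(1))\lambda/4\pi$.
\end{proof}

We now fix the remaining parameters. Choose $r$, and then $a$, so small that Lemma \ref{lem:pleijel} applies, that $4\ell_e^2\lambda_*\le1$ for every edge, and that each small room $R$ has the following property.

\medskip
\noindent(R) \emph{If $v$ is continuous on $R$, belongs to $H^1(R)$, is not identically zero, and has Rayleigh quotient at most $\lambda_*+1$, then $v$ has no zero on some semicircle in $R$ around each mouth. No two such functions have disjoint supports.}
\medskip

Here the semicircles are centered at the midpoints of the mouths, and their radii lie in an interval that is independent of $\eps$ and small enough that the half-discs are disjoint. To see that (R) holds for small $a$, dilate $R$ to $K_v$ and normalize $v$ in $L^2$. Its energy is then at most $a(\lambda_*+1)$, so $v$ is $H^1$-close to $1$ or to $-1$. This proves the second assertion. For the first, Fubini's theorem gives a semicircle on which $v$ is close to that constant in $H^1$, and hence uniformly.

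\begin{lemma}\label{lem:window}
For small $\eps$, no index $k>2N$ with $\lambda_k(\Omega_\eps)\le\lambda_*$ is Courant sharp.
\end{lemma}

The obstruction is the odd cycle $0,w_2,2,3,w_3$. In a Courant sharp eigenfunction each small room would need a nodal domain of its own, and the signs cannot alternate around this cycle.

\begin{proof}[Proof of Lemma \ref{lem:window}]
Suppose that, along a sequence $\eps\to0$, there are eigenfunctions $u$ with index $k>2N$, with $\nod{u}=k$, and with eigenvalues $\lambda_\eps\to\lambda\le\lambda_*$. Let $q$ be the number of Neumann eigenvalues of $R_1$ strictly below $\lambda$. We pass to subsequences freely.

\emph{Step 1: each nodal domain has a host.} Let $v=v_D$. On a neck,
\[
\int_{T_e}v^2\le2\ell_e^2\int_{T_e}|\nabla v|^2+2\ell_e\int_Iv^2,
\]
where $I$ is one of its mouths. By \eqref{eq:trace}, the mass of $v$ outside the rooms is at most $(2\lambda_*)^{-1}$ times its energy outside the rooms, up to $o(1)$. With \eqref{eq:green}, this gives
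\[
\sum_R\int_Rv^2\ge\tfrac12-o(1),\qquad\sum_R\Big(\int_R|\nabla v|^2-\lambda\int_Rv^2\Big)\le o(1),
\]
where the sums run over the rooms. Hence there is a room on which the mass of $v$ has a positive limit and its Rayleigh quotient has a limit at most $\lambda$. We choose such a room and call it the \emph{host} of $D$.

\emph{Step 2: counting hosts.} By (R), a small room hosts at most one domain. The room $R_1$ hosts at most $q+1$. Otherwise, weak limits in $H^1(R_1)$ give $q+2$ nonzero functions with disjoint supports and Rayleigh quotients at most $\lambda$. A nonzero combination of the first $q+1$ is orthogonal to the first $q$ eigenfunctions of $R_1$, and so it is itself an eigenfunction. It vanishes on the set of positive measure where the last function does not, which contradicts analyticity.

Thus $k\le(2N-1)+(q+1)$. Since $k>2N$, we have $q\ge1$. Now use as test functions the first $q$ eigenfunctions of $R_1$ and the indicator functions of the small rooms, each extended by zero to the other rooms and then to a fixed Lipschitz function on $\R^2$. The necks and fillets have vanishing area, so $\Omega_\eps$ has at least $2N-1+q$ eigenvalues below $\lambda_\eps$. Hence $k=2N+q$, and every small room hosts exactly one nodal domain.

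\emph{Step 3: the odd cycle.} Among the rooms at $0,w_2,2,3,w_3$, there are two adjacent ones, $R$ and $R'$, that host distinct domains $D$ and $D'$ of the same sign, say positive. Applying (R) to $v_D$ and $v_{D'}$, we find semicircles contained in $D$ and in $D'$ around the two mouths of the connecting neck. Let $Z$ be the part of $\Omega_\eps$ between these semicircles.

If $u$ were negative somewhere in $Z$, then $Z$ would contain a negative nodal domain. Its host could only be $R$ or $R'$, and these already host $D$ and $D'$. So $u\ge0$ in $Z$, and $u>0$ there by the strong maximum principle. Then $D=D'$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:N}]
Take $\eps$ small and $\Omega=\eps^{1/2}\Omega_\eps$. Part (i) is \eqref{eq:exact}. Part (ii) follows from Proposition \ref{prop:graph}(i) and Lemmas \ref{lem:upper} and \ref{lem:lower}. For $N<k\le2N$, part (iii) follows from Proposition \ref{prop:graph}(ii) and Lemma \ref{lem:upper}. For $k>2N$, it follows from Lemmas \ref{lem:pleijel} and \ref{lem:window}.
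\end{proof}

\section{Closed Manifolds}\label{sec:man}

In this section, we replace the thin necks by a region of low conductivity. Let $M$ be a closed manifold of dimension $d\ge2$. Choose a metric $g_0$ that is Euclidean on a coordinate box large enough for the construction below, and let $d\omega$ be its volume element. For a smooth function $\sigma>0$, consider the Rayleigh quotient
\begin{equation}\label{eq:weighted}
\int_M\sigma|\nabla u|^2\,d\omega\Big/\int_M\sigma^\kappa u^2\,d\omega .
\end{equation}
When $d\ge3$ and $\kappa=d/(d-2)$, this defines the Laplacian of $\sigma^{2/(d-2)}g_0$. When $\kappa=1$, multiplication by $\varphi=\sqrt\sigma$ turns it into $-\Delta+\Delta\varphi/\varphi$.

For use in Section \ref{sec:dir}, we also allow $M$ to be a large closed disc in $\R^2$, with $\kappa=1$ and $d\omega=\psi^2dx$. Here $\psi$ is smooth, positive in the interior, equal to $1$ on the box, and equal to the first Dirichlet eigenfunction near $\partial M$. We put $\varphi=\psi\sqrt\sigma$ and take $\varphi^{-1}H_0^1(M)$ as the form domain. Then \eqref{eq:weighted} is equivalent to the Dirichlet operator $-\Delta+\Delta\varphi/\varphi$. Our $\sigma$ will be constant near $\partial M$, so this potential is smooth up to the boundary.

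\begin{prop}\label{prop:man}
In each of these cases there are $\sigma$ and $\eps>0$ such that, for $k\le N$, the $k$th eigenvalue of \eqref{eq:weighted} is simple and equal to $\eps\mu_k$, and its eigenfunction has $\nu_k$ nodal domains. For $k\ge2$, there are moreover $\nu_k-2$ disjoint closed boxes such that the eigenfunction is positive on their boundaries, negative somewhere in each of them, and negative somewhere outside all of them.
\end{prop}

Theorem \ref{thm:M} follows by multiplying the metric by $\eps$ and, when $d=2$, dividing the potential by $\eps$.

\begin{proof}[Proof of Proposition \ref{prop:man}]
\emph{Step 1: rooms and tubes.} Apply Proposition \ref{prop:graph} with $a=1$. Choose $\alpha,K>0$ with $2\alpha\le|h_k(v)|\le K/2$ for all $v$, all $k\le N$, and all $t\in B$. Fix $\gamma\in(0,1)$ with
\[
(\alpha+K)(d-1)\gamma^2/4<\alpha .
\]
Write the coordinates as $(x,y)\in\R^{d-1}\times\R$, and put $\xi_j=(10j,0,\dots,0)\in\R^{d-1}$. Define the closed rooms
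\[
R_j=\{|x-\xi_j|_\infty\le3,\ \gamma\le y\le\gamma+1\}\quad(1\le j\le N),
\]
\[
R_{w_j}=\{|x-\xi_j|_\infty\le\tfrac12,\ -2\le y\le-1\}\quad(2\le j\le N).
\]
The room $R_0$ is the complement in $M$ of the cavity
\[
\{|x|_\infty<10N+10,\ 0<y<3\}\cup\bigcup_{j\ge2}\{|x-\xi_j|_\infty<1,\ -3<y\le0\}.
\]
Thus $R_{w_j}$ lies in a pit in $R_0$, and $R_j$ covers this pit, leaving a gap of height $\gamma$. Let $W$ be the complement of the rooms.

For each edge $e$, join the corresponding rooms by a straight tube $T_e\subset W$ whose cross-section is a cube of side $1/2$. The tubes for $01$, $0w_j$, and $jw_j$ are vertical and centered at $\xi_1$ or $\xi_j$, and the others are horizontal. On $T_e$, let $b$ be the constant for which $b$ times the cross-sectional volume, divided by the length, equals $c_e$. On the rest of $W$, let $b=\eta$, a small positive constant.

\emph{Step 2: the limit problem.} For a vector $h$ on $G$, let $C_\eta(h)$ be the minimum of $\int_Wb|\nabla F|^2$ over functions $F$ equal to $h(v)$ on each $R_v$. As $\eta\to0$,
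\[
C_\eta(h)\to\sum_{e=vv'}c_e\big(h(v)-h(v')\big)^2 .
\]
The lower bound comes from the tubes alone. The upper bound comes from a fixed Lipschitz competitor that is affine on the tubes. It follows that the minimizer converges in $H^1(T_e)$ to this affine function. The minimizer is harmonic in $T_e$ and constant on the end faces, so the convergence is uniform near the closed axis of $T_e$.

Fix $\eta$ so small that the following hold for all $t\in B$. The first $N$ eigenvalues of $C_\eta$ with respect to the masses $m_v(t)$ are simple, and the vector of nonzero ones is within $\delta_0/2$ of $\Phi(t)$. The corresponding eigenvectors have the signs of the $h_k$, with entries of modulus between $\alpha$ and $K$. The minimizing extension $F$ of each of them has no zero near the closed axis of any tube whose end values have the same sign.

Let $p_k\le j<k$, and put $U_j=\{|x-\xi_j|_\infty<2,\ -4<y<\gamma+\tfrac12\}$. We claim that $F>0$ on $\partial U_j$. This boundary lies in $R_0\cup R_j$, where $F\ge\alpha$, except where it crosses the gap. At a point $(x_0,y_0)$ of the gap with $|x_0-\xi_j|_\infty=2$, use the harmonic function
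\[
Q(x,y)=|x-x_0|^2+(d-1)y(\gamma-y)
\]
on the cylinder $\{|x-x_0|<1,\ 0<y<\gamma\}$. The maximum principle gives $|F|\le K$ on $W$, and then $F\ge\alpha-(\alpha+K)Q$ on the cylinder. The claim follows from the choice of $\gamma$.

\emph{Step 3: convergence.} Define $\sigma_v$ by $\sigma_v^\kappa\,\omega(R_v)=m_v(t)$. Let $\chi_v$ and $\chi_e$ be mollifications, at scale $\eps^2$, of the indicator functions of the $2\eps^2$-neighborhoods of $R_v$ and $T_e$ in the norm $|\cdot|_\infty$. Set
\[
\sigma=\sum_v\sigma_v\chi_v+\eps\Big(1-\sum_v\chi_v\Big)\Big(\eta+\sum_e\big(b|_{T_e}-\eta\big)\chi_e\Big).
\]
Then $\sigma=\sigma_v$ on $R_v$. On $W$ we have $\eps b\le\sigma\le C$, and $\sigma=\eps b$ outside a set of measure $O(\eps^2)$.

Consider normalized functions with energy $O(\eps)$. By the Poincar\'e inequality they converge to constants on the rooms, along a subsequence. In the case of the disc, the weighted Poincar\'e inequality on $R_0$ holds because the form there is equivalent to a Schr\"odinger form with mixed boundary conditions and ground state $\psi$. Since $\sigma\ge c\eps$, the functions are bounded in $H^1$ of the box. Their weighted mass in $W$ tends to zero. A weak limit $g$ satisfies
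\[
\int_Wb|\nabla g|^2\le\liminf\eps^{-1}\int\sigma|\nabla u|^2\,d\omega .
\]
Conversely, for a Lipschitz function $g$ that is constant on the rooms, $\eps^{-1}\int\sigma|\nabla g|^2\,d\omega\to\int_Wb|\nabla g|^2$. Such functions approximate the minimizers of Step 2 in $H^1$.

The proof of Proposition \ref{prop:conv} now shows that the first $N+1$ eigenvalues of \eqref{eq:weighted}, divided by $\eps$, converge uniformly in $t$ to those of $C_\eta$. It also shows that, for $k\le N$, the $k$th eigenfunction $u$ converges along a subsequence to the corresponding $\pm F$. By Proposition \ref{prop:graph}(iii), we may choose $t=t_\eps$ so that the first $N$ eigenvalues are exactly $\eps\mu_k$.

\emph{Step 4: the nodal count.} The relations \eqref{eq:alg} hold almost everywhere for the limits $g_i$ of the normalized restrictions of $u$ to its nodal domains. Each $g_i$ is a nonzero constant on some room, so $\alpha_i>0$. Take a tube whose end values have the same sign, and a thin cylinder about its axis that extends into both rooms. On this cylinder, $\alpha_ig_i/F$ is an $H^1$ function with values in $\{0,1\}$, and so it is constant. As in Lemma \ref{lem:upper}, we obtain $\nod{u}\le\nu_k$.

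For the lower bound, note that $\sigma$ depends only on $y$ near each point of $\partial U_j$. There, every derivative $\partial_x^\beta u$ solves the same equation as $u$. The energy and the eigenvalue are $O(\eps)$, so repeated use of Caccioppoli's inequality gives $\int\sigma|\nabla\partial_x^\beta u|^2=O(\eps)$ locally. Since $\sigma\ge c\eps$, each $\partial_x^\beta u$ is locally bounded in $H^1$. Hence the functions $u$ are equicontinuous near $\partial U_j$, and $u\to F$ uniformly there.

Thus $u>0$ on $\partial U_j$ for $p_k\le j<k$, while $u$ is negative somewhere in $R_{w_j}\subset U_j$ and somewhere in $R_1$. These are the required boxes, and they force $\nod{u}\ge\nu_k$.
\end{proof}

\section{The Dirichlet Problem}\label{sec:dir}

In this section, we replace the potential by small holes. We use the following result, due to Cioranescu and Murat \cite{CM} for constant potentials and contained in \cite{DM} in general. Let $M$ be a closed disc in $\R^2$, and let $V$ be continuous and positive on $M$. There are domains $\Omega_n$, each obtained by removing finitely many disjoint closed discs from the interior of $M$, with the following property. For every $f\in L^2(M)$, the solutions in $H_0^1(\Omega_n)$ of $-\Delta v=f$, extended by zero, converge weakly in $H_0^1(M)$ to the solution of $(-\Delta+V)v=f$.

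\begin{proof}[Proof of Theorem \ref{thm:D}]
Let $V$ be the potential given by Proposition \ref{prop:man} on the disc, plus a constant that makes it positive. By Rellich's theorem, the resolvents of the domains $\Omega_n$ converge in norm. Hence, for large $n$, the first $N$ Dirichlet eigenvalues of $\Omega_n$ are simple. Fix $2\le k\le N$. With a suitable choice of signs, the $k$th eigenfunctions $u_n$ converge weakly in $H_0^1(M)$ to the $k$th eigenfunction $F$ of $-\Delta+V$.

By \eqref{eq:green}, normalized restrictions of $u_n$ to its nodal domains are bounded in $H_0^1(M)$. Their limits $g_i$ are nonzero and satisfy \eqref{eq:alg}. Since $F\ne0$ almost everywhere, we have $\alpha_i>0$. On each nodal domain of $F$, the function $\alpha_ig_i/F$ lies in $H^1_{\rm loc}$ and has values in $\{0,1\}$, so it is constant. Thus $\nod{u_n}\le\nod{F}=\nu_k$ for large $n$.

For the lower bound, take one of the rectangles from Proposition \ref{prop:man}. We have $F\ge c>0$ on the boundaries of all nearby concentric rectangles. By Fubini's theorem, we can choose one such boundary for each $n$ so that $u_n-F$ is bounded in $H^1$ and tends to zero in $L^2$ along these curves. Then $u_n-F\to0$ uniformly on them, and so $u_n>0$ there. By $L^2$ convergence, $u_n$ is negative somewhere inside each of the $\nu_k-2$ curves, and somewhere outside all of them. Hence $\nod{u_n}\ge\nu_k$, and $\Omega_n$ is the required domain for large $n$.
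\end{proof}

\end{document}
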